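\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Spec}{\mathtt{Spec}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\operatorname{\overline{tr}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Un}{\mathrm U(n)}
\newcommand{\UU}{\mathcal U}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
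\newcommand{\ii}{\mathrm i}

\title{On the fluctuations of random hives\\ with arbitrary boundary spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose a hive of size $n$ at random, with two sides $\lambda,\mu$ prescribed and the third side weighted as in the randomized Horn problem. We show that every entry is subgaussian and has variance at most $\min(|\lambda|^2,|\mu|^2)/(2n)$. No regularity of $\lambda$ or $\mu$ is assumed. For eigenvalues of size $n$ the bound is $O(n^2)$, which is the optimal order. The bound previously available was $o(n^4)$, for GUE boundary conditions. We prove the corresponding inequality for integer hives, with a constant that is attained for every $n$. We also show that random hives are stochastically subadditive under Horn relations, so that the mean hive is a monotone, Lipschitz and convex function of its two sides. The proof realizes the law of a hive entry as the spectral distribution of a Hermitian operator on $V_\lambda\otimes V_\mu$, with respect to which the Lie algebra acts by band matrices.
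\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $A$ and $B$ be $n\times n$ Hermitian matrices with eigenvalues of size $n$, and let $U$ be a Haar unitary matrix. The sum of the $i$ largest eigenvalues of $A+UBU^*$ is typically of size $n^2$. By concentration of measure on the unitary group \cite{GM}, it fluctuates by only $O(n)$.

These partial sums form one side of a random concave surface, a hive in the sense of Knutson and Tao \cite{KT1,KT2}. The interior of the hive is specified by a density on a polytope, and is not given as a function of $U$. Concentration on the unitary group therefore says nothing directly about it. The basic question of \cite{NS,NST,Nar} is whether the whole surface is nevertheless close to a deterministic one.

We show that the interior is as rigid as the boundary, for all spectra and every $n$. The same holds for the integer hives that count Littlewood--Richardson coefficients.

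\subsection{Background on hives}

Throughout, $n\ge2$. Let $\Spec_n$ be the set of nonincreasing vectors in $\R^n$ and $\Spec_n^\circ$ the set of strictly decreasing ones. We write $\lambda\boxplus\mu\to\nu$ when $\lambda,\mu,\nu$ are the spectra of some Hermitian matrices $A,B,A+B$. Put
\[
\T_n=\{(i,j)\in\Z^2:0\le i\le j\le n\},\qquad
\Lambda_j=\lambda_1+\dots+\lambda_j,\qquad M_i=\mu_1+\dots+\mu_i .
\]

\begin{definition}[Hive]
A function $h:\T_n\to\R$ has \emph{sides} $\lambda,\mu$ if $h(0,j)=\Lambda_j$ and $h(i,n)=\Lambda_n+M_i$ for all $i,j$. Its \emph{third side} $\nu=\nu(h)$ is given by $h(i,i)=\nu_1+\dots+\nu_i$. It is a \emph{hive} if
\begin{align}
h(i,j)+h(i+2,j+1)&\le h(i+1,j)+h(i+1,j+1),\tag{R0}\\
h(i+1,j)+h(i,j+1)&\le h(i,j)+h(i+1,j+1),\tag{R1}\\
h(i,j)+h(i+1,j+2)&\le h(i,j+1)+h(i+1,j+1)\tag{R2}
\end{align}
whenever the four points involved lie in $\T_n$.
\end{definition}

For $\lambda\in\Spec_n\cap\Z^n$, let $V_\lambda$ be the irreducible representation of $G=GL_n(\mathbb C)$ with highest weight $\lambda$. Let $c_{\lambda\mu}^\nu$ be the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$.

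\begin{theorem}[Knutson--Tao \cite{KT1,KT2}]\label{thm:KT}
A hive with sides $\lambda,\mu$ and third side $\nu$ exists if and only if $\lambda\boxplus\mu\to\nu$. For integer $\lambda,\mu,\nu$, the number of such hives with integer values is $c_{\lambda\mu}^\nu$, and this number is positive if and only if $\lambda\boxplus\mu\to\nu$.
\end{theorem}

\begin{definition}[Random hive with sides $\lambda,\mu$]
We consider two models.
\begin{itemize}
\item In the \emph{real model}, $\lambda,\mu\in\Spec_n^\circ$. The law of $h$ has density proportional to $\prod_{a<b}(\nu_a-\nu_b)$ on the $\binom n2$-dimensional polytope of hives with sides $\lambda,\mu$.
\item In the \emph{integer model}, $\lambda,\mu\in\Spec_n\cap\Z^n$. An integer hive $h$ with sides $\lambda,\mu$ has probability $\dim V_{\nu(h)}/(\dim V_\lambda\dim V_\mu)$.
\end{itemize}
\end{definition}

In the language of \cite{NST,Nar}, each of these is the hive part of a uniformly random augmented hive. In the real model, $\nu(h)$ has the law of the spectrum of $A+UBU^*$, where $A,B$ have spectra $\lambda,\mu$ \cite{KT2,CZ}.

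A \emph{GUE hive} is obtained by first sampling $\lambda$ and $\mu$ as the spectra of $\sigma_1\sqrt n\,Z_1$ and $\sigma_2\sqrt n\,Z_2$, and then sampling from the real model. Here $\sigma_1,\sigma_2>0$, and $Z_1,Z_2$ are independent Hermitian matrices with density proportional to $e^{-\tr Z^2/2}$.

We write $\hat h$ for the function $x\mapsto n^{-2}h(nx)$ on $\T=\{0\le x_1\le x_2\le1\}$, where $h$ is extended linearly over the lattice triangles.

\subsection{Large deviations and GUE hives}

Narayanan and Sheffield proved a large deviation principle for the real model. We need only the following part of it, and only for Corollary~\ref{cor:shape}.

\begin{theorem}[{\cite[Theorem 8]{NS}}]\label{thm:NS}
Let $\alpha,\beta$ be smooth, strongly concave functions on $[0,1]$ that vanish at $0$ and $1$. Let $h_n$ be the real random hive with sides $\lambda_a=n^2(\alpha(\frac an)-\alpha(\frac{a-1}n))$ and $\mu_a=n^2(\beta(\frac an)-\beta(\frac{a-1}n))$. There is a function $I$ such that for every Borel set $E\subset L^\infty(\T)$,
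\[
-\inf_{E^\circ}I\le\liminf_{n\to\infty}\frac2{n^2}\log\p(\hat h_n\in E)\le\limsup_{n\to\infty}\frac2{n^2}\log\p(\hat h_n\in E)\le-\inf_{\overline E}I .
\]
\end{theorem}

This does not by itself give concentration, since $I$ could have several minimizers. The recent preprint \cite{SC} proves strict convexity of the surface tension appearing in $I$, and obtains a limit shape under an additional hypothesis.

For GUE hives, Narayanan, Sheffield and Tao \cite{NST} proved that $\var h(v)=o(n^4)$, using the octahedron recurrence and decay of correlations between eigenvalue gaps. Narayanan \cite{Nar} then proved that $\hat h$ converges, and described the limit by a variational problem for lozenge tilings. He has since studied hives built from deformed GUE minor processes \cite{NarDef}, and extended the limit theorem and the $o(n^4)$ bound to three GUE summands \cite{NarOct}. These arguments rely on the GUE minor process.

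\subsection{Concentration for arbitrary boundary spectra}

Let $\bar\lambda=\Lambda_n/n$, and define
\[
C(\lambda)=\begin{cases}
\sum_a(\lambda_a-\bar\lambda)^2&\text{in the real model},\\[3pt]
\sum_a(\lambda_a-\bar\lambda)^2+\sum_{a<b}(\lambda_a-\lambda_b)&\text{in the integer model}.
\end{cases}
\]
The second expression is the eigenvalue of the Casimir operator of $\mathfrak{sl}_n$ on $V_\lambda$.

Inequalities between functions on $\T_n$ are meant pointwise. Call $F:\R^{\T_n}\to\R$ \emph{admissible} if $F(h')\le F(h)+t$ whenever $t\ge0$ and $h'\le h+t$. Equivalently, $F$ is nondecreasing and $1$-Lipschitz for the supremum norm. Examples are an entry $h(v)$, an average of entries, and $\max_v(h(v)-f(v))$ for a fixed $f$.

\begin{theorem}[Main Theorem]\label{thm:main}
In either model, let $h$ be the random hive with sides $\lambda,\mu$, and put $C_*=\min(C(\lambda),C(\mu))$. For every admissible $F$ and every $\theta\in\R$,
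\begin{align}
\var F(h)&\le\frac1{2n}\cdot\frac{C(\lambda)\,C(\mu)}{C(\lambda)+C(\mu)},\label{eq:var}\\
\E\,e^{\theta(F(h)-\E F(h))}&\le e^{\theta^2C_*/n},\label{eq:mgf}
\end{align}
with the convention $0/0=0$. In particular, for $v\in\T_n$ and $t>0$,
\begin{equation}\label{eq:tail}
\p\big(|h(v)-\E h(v)|\ge t\big)\le2e^{-nt^2/(4C_*)},\qquad
\E\,\|h-\E h\|_\infty\le2\sqrt{\frac{C_*\log(2|\T_n|)}n}.
\end{equation}
\end{theorem}

If the entries of one of the two sides are $O(n)$, then $\var h(v)=O(n^2)$ at every vertex. Equivalently, for matrices of bounded operator norm the variance is bounded independently of the dimension.

In the integer model, equality can hold in \eqref{eq:var} for every $n$ (Remark~\ref{rem:sharp}). In the real model, $\max_v\var h(v)$ has exact order $n^2$ whenever both spectra have entries $O(n)$ and empirical standard deviation of order $n$ (Proposition~\ref{prop:lower}).

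The second theorem compares hives with different sides.

\begin{theorem}[Subadditivity]\label{thm:coupling}
In either model, let $h,h',h''$ be random hives with sides $(\lambda,\mu)$, $(\lambda',\mu')$, $(\lambda'',\mu'')$. Suppose that
\[
\lambda\boxplus\lambda'\to\lambda''\qquad\text{and}\qquad\mu\boxplus\mu'\to\mu''.
\]
Then the three hives can be coupled so that $h''\le h+h'$ almost surely.
\end{theorem}

\begin{corollary}[The mean hive]\label{cor:mean}
Fix $v\in\T_n$ and let $\Psi(\lambda,\mu)=\E h(v)$. In either model, for any two pairs of sides,
\[
\Psi(\lambda'',\mu'')-\Psi(\lambda,\mu)\le\sum_a(\lambda''_a-\lambda_a)_++\sum_a(\mu''_a-\mu_a)_+ .
\]
Thus $\Psi$ is nondecreasing in every eigenvalue and $1$-Lipschitz for the $\ell^1$ norm. In the real model it is also jointly convex.
\end{corollary}

Two consequences connect these results with \cite{NST,Nar}.

\begin{corollary}[GUE hives]\label{cor:GUE}
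For a GUE hive and every $(i,j)\in\T_n$,
\[
\sigma_1^2j^2+\sigma_2^2i^2\le\var h(i,j)\le\tfrac54(\sigma_1^2+\sigma_2^2)\,n^2 .
\]
\end{corollary}

\begin{corollary}[Limit shapes]\label{cor:shape}
Let $h_n$ be the real random hive with sides $\lambda^{(n)},\mu^{(n)}$. Suppose that $x\mapsto\lambda^{(n)}_{\lceil nx\rceil}/n$ and $x\mapsto\mu^{(n)}_{\lceil nx\rceil}/n$ converge in $L^1(0,1)$ to $\ell_1$ and $\ell_2$. Then $\E\|\hat h_n-H_{\ell_1,\ell_2}\|_\infty\to0$ for a continuous function $H_{\ell_1,\ell_2}$ depending only on $\ell_1,\ell_2$. Its value at each point is a nondecreasing, convex function of $(\ell_1,\ell_2)$ that is $1$-Lipschitz for the $L^1$ norm.
\end{corollary}

We do not identify a limit law for the fluctuations, and we do not treat hives with all three sides fixed. For deterministic spectra, our lower bound concerns the largest variance and not the variance at each vertex.

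\paragraph{Method and sources.}
We work with integer hives and obtain the real case by scaling. We decompose $V_\lambda\otimes V_\mu$ into irreducible summands $W_h$ indexed by hives. The decomposition has the property that $\mathfrak{gl}_n$, acting on the first factor alone, maps $W_h$ into the sum of the $W_{h'}$ with $h'\le h+1$. This is one-sided information, and the $W_h$ need not be orthogonal. However, $\mathfrak{gl}_n$ is closed under adjoints. After we orthogonalize the filtration defined by $F$, the information becomes two-sided: we obtain a Hermitian operator, with the law of $F(h)$ as its spectral distribution, whose commutators with $\mathfrak{gl}_n$ are small. The spectral gap and the curvature of the unitary group then apply.

Several ingredients have antecedents. The description of highest weight vectors by polynomials with degree constraints goes back to \cite{PRV}. Bases of multiplicity spaces with prescribed leading terms are known from canonical bases \cite{Lus} and from Howe, Tan and Willenbring \cite{HTW}; we give a direct proof of the version we need. Definition~\ref{def:deg} is a representation-theoretic analogue of the maximum of $\tr AP+\tr BQ$ over nested projections $Q\le P$, which Danilov and Koshevoy \cite{DK} proposed as a hive of the pair $(A,B)$. Passing from operator inequalities to dimensions of subspaces is the idea behind dimension expanders \cite{LZ} and operator scaling \cite{Gur}. Commutators with a Lie algebra serve as a Lipschitz seminorm in \cite{Rie}. The exponential estimate follows the matrix form, due to Huang and Tropp \cite{HT}, of the argument of Bakry and \'Emery \cite{BE}.

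\section{Coordinates on the hive polytope}

An \emph{array} is a family of real numbers $m=(m_{ab})_{1\le b<a\le n}$. For $(i,j)\in\T_n$ put
\[
d_m(i,j)=\sum_{a>j,\ b\le i}m_{ab},\qquad h_m(i,j)=\Lambda_j+M_i-d_m(i,j).
\]
For $1\le k<n$ put
\[
\varepsilon_k(m)=\max_{k<c\le n}\Big(\sum_{a\ge c}m_{ak}-\sum_{a>c}m_{a,k+1}\Big),\qquad
\varepsilon_k^*(m)=\max_{1\le c\le k}\Big(\sum_{b\le c}m_{k+1,b}-\sum_{b<c}m_{kb}\Big).
\]
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$.

\begin{lemma}\label{lem:coord}
The map $m\mapsto h_m$ is an affine bijection from arrays to functions with sides $\lambda,\mu$. If $\lambda,\mu\in\Z^n$, then $h_m$ is integer valued if and only if $m$ is. The third side of $h_m$ is $\lambda+\mu+\sum m_{ab}(e_a-e_b)$. The function $h_m$ is a hive if and only if
\begin{equation}\label{eq:polytope}
m\ge0,\qquad\varepsilon_k(m)\le\mu_k-\mu_{k+1},\qquad\varepsilon_k^*(m)\le\lambda_k-\lambda_{k+1}\qquad(1\le k<n).
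\end{equation}
\end{lemma}

\begin{proof}
Both spaces have dimension $\binom n2$, and $m$ is recovered from $h=h_m$ by
\[
m_{ab}=h(b-1,a-1)+h(b,a)-h(b,a-1)-h(b-1,a).
\]
This gives the first two assertions, and shows that (R1) means $m\ge0$. The third side is read off from $h_m(i,i)$. Substituting $h_m$ in (R0) at $(i,j)=(k-1,c-1)$ says that the term of index $c$ in $\varepsilon_k(m)$ is at most $\mu_k-\mu_{k+1}$. Substituting it in (R2) at $(i,j)=(c-1,k-1)$ says that the term of index $c$ in $\varepsilon^*_k(m)$ is at most $\lambda_k-\lambda_{k+1}$.
\end{proof}

We write $m\preceq m'$ if $d_m\le d_{m'}$. This is a partial order, because $d_m$ determines $m$.

\begin{lemma}\label{lem:scaling}
Fix $n$. Let $\lambda^N,\mu^N\in\Spec_n\cap\Z^n$ satisfy $\lambda^N/N\to\lambda$ and $\mu^N/N\to\mu$ along a sequence $N\to\infty$, where $\lambda,\mu\in\Spec_n^\circ$. Let $h^N$ be the integer random hive with sides $\lambda^N,\mu^N$. Then $h^N/N$ is uniformly bounded and converges in law to the real random hive with sides $\lambda,\mu$.
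\end{lemma}

\begin{proof}
The terms $c=k+1$ of $\varepsilon_k$ bound the column sums of $m$ one after another, starting from $k=n-1$. So the polytope \eqref{eq:polytope} is bounded. It has nonempty interior, since it contains all small nonnegative arrays.

The rescaled integer hives are the points of $N^{-1}\Z^{\binom n2}$ that satisfy \eqref{eq:polytope} with $\lambda^N/N,\mu^N/N$ in place of $\lambda,\mu$. Their weights are given by Weyl's formula
\[
\dim V_\nu=\prod_{a<b}\frac{\nu_a-\nu_b+b-a}{b-a}.
\]
The claim is now the convergence of Riemann sums.
\end{proof}

\section{Key definitions}

In this section and the next, all spectra are integer vectors. Let $V=V_\lambda\otimes V_\mu$. It is an irreducible representation of $G\times G$, and we fix an inner product invariant under $\Un\times\Un$. For $\gamma\in G$ and $s\in V$, we write $\gamma s$ for the diagonal action. The word \emph{submodule} refers to this action. For $X\in\mathfrak{gl}_n$, let $X^{(1)}$ and $X^{(2)}$ be the actions of $X$ on the first and second factors.

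Let $\omega_k(z)$ be the diagonal matrix whose first $k$ entries are $z$ and whose other entries are $1$.

\begin{definition}[Degree at a vertex]\label{def:deg}
Let $v=(i,j)\in\T_n$ and $r\in\Z$. The operators $\omega_j(z)\otimes\omega_i(z)$, $z\in\mathbb C^*$, grade $V$ according to the power of $z$ by which they act. Let $V[v,r]$ be the sum of the graded pieces with exponent at most $r$. For $s\ne0$ define
\[
\deg_vs=\min\{r:\ \gamma s\in V[v,r]\text{ for all }\gamma\in G\},
\]
and put $\deg_v0=-\infty$. For $f:\T_n\to\Z$ define
\[
V(f)=\{s\in V:\ \deg_vs\le f(v)\text{ for all }v\in\T_n\}.
\]
\end{definition}

Thus $V(f)$ is the largest submodule contained in all the spaces $V[v,f(v)]$. We use the same notation for $V'=V_{\lambda'}\otimes V_{\mu'}$ and $V''=V_{\lambda''}\otimes V_{\mu''}$.

\begin{lemma}\label{lem:degree}
Let $f,f':\T_n\to\Z$.
\begin{enumerate}
\item[(a)] For all $X\in\mathfrak{gl}_n$, we have $X^{(1)}V(f)\subset V(f+1)$.
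\item[(b)] If $\Pi:V\otimes V'\to V''$ is linear and $G\times G$-equivariant, then $\Pi(V(f)\otimes V'(f'))\subset V''(f+f')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $\omega_j(z)$ multiplies each matrix unit $E_{ab}$ by $z^{-1}$, $1$ or $z$. Hence $Y^{(1)}V[v,r]\subset V[v,r+1]$ for all $Y\in\mathfrak{gl}_n$. Part (a) follows from the identity $\gamma X^{(1)}s=(\gamma X\gamma^{-1})^{(1)}\gamma s$.

The map $\Pi$ intertwines the actions of $(\omega_j(z),\omega_i(z))$, so it sends $V[v,r]\otimes V'[v,r']$ into $V''[v,r+r']$. Part (b) follows from the identity $\gamma\Pi(s\otimes s')=\Pi(\gamma s\otimes\gamma s')$.
\end{proof}

\begin{definition}[Band operator]\label{def:band}
For a Hermitian operator $D$, let $\EE_t(D)$ be the sum of its eigenspaces with eigenvalue at most $t$. A Hermitian operator $D$ on $V$ is a \emph{band operator} if it commutes with the diagonal action and
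\[
X^{(1)}\EE_t(D)\subset\EE_{t+1}(D)\qquad\text{for all }X\in\mathfrak{gl}_n,\ t\in\R.
\]
\end{definition}

We write $\ntr$ for the trace divided by the dimension of the underlying space.

\section{Key propositions}

\subsection{Highest weight vectors}

\begin{proposition}[Decomposition by hives]\label{prop:decomp}
There is a decomposition $V=\bigoplus_hW_h$ into submodules, indexed by the integer hives with sides $\lambda,\mu$, such that $W_h\cong V_{\nu(h)}$ and
\[
V(f)=\bigoplus_{h\le f}W_h\qquad\text{for every }f:\T_n\to\Z.
\]
\end{proposition}

We prove this in Section~\ref{sec:hw}.

\subsection{Hermitian operators}

\begin{proposition}[Spectrum of a band operator]\label{prop:band}
Let $D$ be a band operator on $V$ with $\ntr D=0$. Then, for all $\theta\in\R$,
\[
\ntr D^2\le\frac1{2n}\cdot\frac{C(\lambda)\,C(\mu)}{C(\lambda)+C(\mu)},\qquad\ntr e^{\theta D}\le e^{\theta^2C_*/n}.
\]
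\end{proposition}

\begin{proposition}[Comparison of traces]\label{prop:trace}
Let $\Pi:V\otimes V'\to V''$ be $G\times G$-equivariant, with $\Pi\Pi^*=1$. Let $D,D',D''$ be Hermitian operators on $V,V',V''$ such that
\[
\Pi\big(\EE_t(D)\otimes\EE_{t'}(D')\big)\subset\EE_{t+t'}(D'')\qquad\text{for all }t,t'\in\R.
\]
Then $\ntr D''\le\ntr D+\ntr D'$.
\end{proposition}

We prove these two propositions in Section~\ref{sec:op}.

\section{Concentration of hives}

\subsection{Upper bound on the fluctuations}

Let $\varphi$ be any real function on the integer hives with sides $\lambda,\mu$. The submodules $\bigoplus_{\varphi(h)\le t}W_h$ increase with $t$. For each value $t$ of $\varphi$, let $D_\varphi$ act by the scalar $t$ on the orthogonal complement of $\bigoplus_{\varphi(h)<t}W_h$ in $\bigoplus_{\varphi(h)\le t}W_h$. These complements are submodules. Therefore $D_\varphi$ is Hermitian, commutes with the diagonal action, and satisfies
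\begin{equation}\label{eq:Dphi}
\EE_t(D_\varphi)=\bigoplus_{\varphi(h)\le t}W_h,\qquad
\frac{\dim\EE_t(D_\varphi)}{\dim V}=\p(\varphi(h)\le t).
\end{equation}
In other words, the normalized spectral distribution of $D_\varphi$ is the law of $\varphi(h)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the integer model first. By Proposition~\ref{prop:decomp} we have $W_h\subset V(h)$. Lemma~\ref{lem:degree}(a) and the same proposition give
\[
X^{(1)}W_h\subset V(h+1)=\bigoplus_{h'\le h+1}W_{h'}.
\]
Since $F$ is admissible, every $h'$ on the right satisfies $F(h')\le F(h)+1$. So $D_F$ is a band operator, and so is $D_F-\E F(h)$. Now \eqref{eq:var} and \eqref{eq:mgf} follow from \eqref{eq:Dphi} and Proposition~\ref{prop:band}.

In the real model, take $\lambda^N=\lfloor N\lambda\rfloor$ and $\mu^N=\lfloor N\mu\rfloor$. Apply the integer case to the admissible function $h\mapsto NF(h/N)$, with $\theta/N$ in place of $\theta$. The integer quantity $C(\lambda^N)/N^2$ tends to the real quantity $C(\lambda)$, and likewise for $\mu$. Since $F$ is continuous, Lemma~\ref{lem:scaling} allows us to pass to the limit.

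The first bound in \eqref{eq:tail} follows from \eqref{eq:mgf} and Markov's inequality. For the second, Jensen's inequality gives
\[
\theta\,\E\|h-\E h\|_\infty\le\log(2|\T_n|)+\theta^2C_*/n\qquad(\theta>0),
\]
and we optimize over $\theta$.
\end{proof}

\subsection{Lower bound on the fluctuations}

\begin{remark}\label{rem:sharp}
In the integer model take $\lambda=\mu=(1,0,\dots,0)$, so that $C(\lambda)=(n^2-1)/n$. The entry $h(1,1)$ equals $2$ with probability $(n+1)/(2n)$ and equals $1$ otherwise. For $F(h)=h(1,1)$, both sides of \eqref{eq:var} are equal to $(n^2-1)/(4n^2)$.
\end{remark}

\begin{proposition}\label{prop:lower}
There is an absolute constant $c>0$ such that in the real model
\[
\max_{v\in\T_n}\var h(v)\ge c\,\frac{C(\lambda)\,C(\mu)}{n^2R^2},\qquad\text{where }R=\lambda_1-\lambda_n+\mu_1-\mu_n.
\]
\end{proposition}

\begin{proof}
Adding constants $t_1,t_2$ to $\lambda,\mu$ adds $t_1j+t_2i$ to $h(i,j)$. So we may assume $\bar\lambda=\bar\mu=0$. Then $|\nu|^2$ has the law of $|\lambda|^2+|\mu|^2+2\tr(AUBU^*)$. Schur orthogonality for the adjoint representation gives
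\[
\var|\nu|^2=\frac{4\,C(\lambda)\,C(\mu)}{n^2-1}.
\]
Let $h'$ be an independent copy of $h$, with third side $\nu'$. Put $g_k=\nu_k-\nu_{k+1}+\nu'_k-\nu'_{k+1}$. Then $g_k\ge0$ and $\sum_kg_k\le2R$. Summation by parts gives
\[
|\nu|^2-|\nu'|^2=\sum_{k=1}^{n-1}g_k\,\big(h(k,k)-h'(k,k)\big).
\]
The law of $(h,h')$ is log-concave. By Borell's inequality \cite{Bor}, every affine function $Y$ of it satisfies $\|Y\|_4\le c_0\|Y\|_1$, with $c_0$ absolute. Hence
\[
\sqrt{2\var|\nu|^2}\le\sum_k\|g_k\|_4\,\|h(k,k)-h'(k,k)\|_4\le2c_0^2R\,\max_k\sqrt{2\var h(k,k)}.
\]
Comparing with the formula for $\var|\nu|^2$ proves the claim.
\end{proof}

\subsection{Dependence on the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Consider the integer model first. By Theorem~\ref{thm:KT} there are equivariant isometric embeddings $V_{\lambda''}\to V_\lambda\otimes V_{\lambda'}$ and $V_{\mu''}\to V_\mu\otimes V_{\mu'}$. Take their tensor product, reorder the factors, and take the adjoint. This gives a $G\times G$-equivariant map $\Pi:V\otimes V'\to V''$ with $\Pi\Pi^*=1$. By Proposition~\ref{prop:decomp} and Lemma~\ref{lem:degree}(b),
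\begin{equation}\label{eq:product}
\Pi(W_h\otimes W'_{h'})\subset\bigoplus_{h''\le h+h'}W''_{h''}.
\end{equation}

Let $\mathcal R$ be the finite set of triples of integer hives, with the given sides, such that $h''\le h+h'$. We need a nonnegative measure on $\mathcal R$ with three prescribed marginals. By Farkas' lemma it exists if
\[
\E\varphi''(h'')\le\E\varphi(h)+\E\varphi'(h')
\]
for all real functions $\varphi,\varphi',\varphi''$ such that $\varphi''(h'')\le\varphi(h)+\varphi'(h')$ on $\mathcal R$. For such functions, \eqref{eq:Dphi} and \eqref{eq:product} show that $D_\varphi,D_{\varphi'},D_{\varphi''}$ satisfy the hypothesis of Proposition~\ref{prop:trace}. Its conclusion is the required inequality.

For the real model, note that the triples with $\lambda\boxplus\lambda'\to\lambda''$ form a rational polyhedral cone, by Theorem~\ref{thm:KT}. Rational points are dense in it. Clearing denominators, we can write both given triples as limits of $N^{-1}$ times integer triples in this cone, along a common sequence $N\to\infty$. By Lemma~\ref{lem:scaling}, the rescaled integer couplings have a subsequential limit with the correct marginals. The condition $h''\le h+h'$ is closed, so it holds in the limit.
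\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
In the integer model, let $\lambda'$ and $\mu'$ be the nonincreasing rearrangements of $\lambda''-\lambda$ and $\mu''-\mu$. Diagonal matrices show that $\lambda\boxplus\lambda'\to\lambda''$ and $\mu\boxplus\mu'\to\mu''$. By Lemma~\ref{lem:coord}, every hive $h'$ with sides $\lambda',\mu'$ satisfies
\[
h'(i,j)\le\sum_{a\le j}\lambda'_a+\sum_{a\le i}\mu'_a\le\sum_a(\lambda'_a)_++\sum_a(\mu'_a)_+ .
\]
Theorem~\ref{thm:coupling} gives the stated inequality, and Lemma~\ref{lem:scaling} transfers it to the real model.

In the real model $\Psi$ is positively homogeneous of degree one. It is subadditive by Theorem~\ref{thm:coupling}, because $\lambda\boxplus\lambda'\to\lambda+\lambda'$ always holds. Hence it is convex.
\end{proof}

\subsection{GUE hives and limit shapes}

\begin{proof}[Proof of Corollary~\ref{cor:GUE}]
With $v=(i,j)$ we have
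\[
\var h(v)=\E\var\big(h(v)\mid\lambda,\mu\big)+\var\Psi(\lambda,\mu).
\]
Since $xy/(x+y)\le(x+y)/4$, the bound \eqref{eq:var} shows that the first term is at most
\[
\frac{\E\,C(\lambda)+\E\,C(\mu)}{8n}\le\frac{(\sigma_1^2+\sigma_2^2)\,n^2}8.
\]
The pair $(Z_1,Z_2)$ is a standard Gaussian vector for the Hilbert--Schmidt norm. By Corollary~\ref{cor:mean} and the Cauchy--Schwarz and Hoffman--Wielandt inequalities, $\Psi(\lambda,\mu)$ is a Lipschitz function of this pair with constant $n(\sigma_1^2+\sigma_2^2)^{1/2}$. The Gaussian Poincar\'e inequality bounds the second term by $(\sigma_1^2+\sigma_2^2)n^2$.

For the lower bound, write $\Psi(\lambda,\mu)=j\bar\lambda+i\bar\mu+\Psi(\lambda-\bar\lambda,\mu-\bar\mu)$. The three summands are independent, and $\var\bar\lambda=\sigma_1^2$, $\var\bar\mu=\sigma_2^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shape}]
We have $C(\lambda^{(n)})\le(\sum_a|\lambda^{(n)}_a|)^2=O(n^4)$. So \eqref{eq:tail} gives
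\[
\E\|\hat h_n-\E\hat h_n\|_\infty=O\big(\sqrt{\log n/n}\big),
\]
and it remains to show that $\E\hat h_n$ converges uniformly.

Suppose first that the sides are those of Theorem~\ref{thm:NS}. Then $C_*\le Kn^3$ for some constant $K$. The rhombus inequalities place the horizontal increments of a hive in $[\mu_n,\mu_1]$ and the vertical ones in $[\lambda_n,\lambda_1]$. The functions $\E\hat h_n$ are therefore uniformly Lipschitz, and they vanish at the origin.

Let $H$ be any subsequential uniform limit of $\E\hat h_n$. Apply the lower bound of Theorem~\ref{thm:NS} to the open sets $\{f:\|f-H\|_\infty>r\}$. Along the subsequence, estimate their probabilities by \eqref{eq:tail} and a union bound over $\T_n$. This yields
\begin{equation}\label{eq:growth}
I(f)\ge\frac{\|f-H\|_\infty^2}{2K}\qquad\text{for all }f.
\end{equation}
The upper bound of Theorem~\ref{thm:NS}, applied to the whole space, gives $\inf I\le0$. Fix a sequence $f_k$ with $I(f_k)\to0$. By \eqref{eq:growth} it converges to $H$. So $H$ does not depend on the subsequence, and $\E\hat h_n\to H$.

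Adding constants to the sides only adds a linear function to the hive. Thus, for any two smooth profiles with negative derivative, $\E\hat h_n$ converges along the sequence of sides obtained by averaging the profiles over intervals of length $1/n$. Such profiles are dense among the nonincreasing functions in $L^1(0,1)$. By Corollary~\ref{cor:mean}, $\E\hat h_n$ is a $1$-Lipschitz function of the two rescaled step profiles, from $L^1\times L^1$ to the supremum norm, for every $n$. It follows that $\E\hat h_n$ is Cauchy in general, with a limit depending only on $(\ell_1,\ell_2)$. The remaining assertions are inherited from Corollary~\ref{cor:mean}.
\end{proof}

\section{Proofs involving highest weight vectors}\label{sec:hw}

We use the standard realization of $V_\lambda$ by functions on $G$ (see \cite[Chapter 8]{Ful}). It is spanned by the products of $(\det g)^{\lambda_n}$ with, for each $1\le k<n$, exactly $\lambda_k-\lambda_{k+1}$ minors of size $k$ taken from the first $k$ columns of $g$. The action is $(\gamma f)(g)=f(\gamma^{\mathsf T}g)$.

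Let $\UU$ be the group of lower unitriangular matrices, and put $u_k(t)=1+tE_{k+1,k}$. Every $f\in V_\lambda$ has the following properties.
\begin{enumerate}
\item[(P1)] $f(gb)=b_{11}^{\lambda_1}\cdots b_{nn}^{\lambda_n}f(g)$ for upper triangular $b$. Since the products $xb$ with $x\in\UU$ are dense in $G$, the function $f$ is determined by its restriction to $\UU$.
\item[(P2)] $f(g\,u_k(t))$ is a polynomial in $t$ of degree at most $\lambda_k-\lambda_{k+1}$. Indeed, only the minors of size $k$ depend on $t$, and they are affine in $t$.
\end{enumerate}

Elements of $V$ are functions $s(g,g')$ on $G\times G$. If $s$ is a highest weight vector for the diagonal action, then $s(ug,ug')=s(g,g')$ for all $u\in\UU$. For such $s$ define
\[
p_s(x)=s(1,x)\quad(x\in\UU),\qquad\text{so that}\qquad s(g,g')=p_s(g^{-1}g')\quad(g,g'\in\UU).
\]
The map $s\mapsto p_s$ is injective by (P1).

A polynomial $p$ on $\UU$ is a linear combination of the monomials $x^m=\prod_{a>b}x_{ab}^{m_{ab}}$. Let $\supp p$ be the set of arrays $m$ that occur in it. Suppose $s$ has weight $\nu$. Evaluating $s(\tau,\tau x)$ for diagonal $\tau$, by means of (P1), shows that
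\begin{equation}\label{eq:weight}
\nu=\lambda+\mu+\sum m_{ab}(e_a-e_b)\qquad\text{for all }m\in\supp p_s.
\end{equation}

\begin{lemma}\label{lem:degformula}
If $s\ne0$ is a highest weight vector and $v\in\T_n$, then
\[
\deg_vs=\max\{h_m(v):\ m\in\supp p_s\}.
\]
\end{lemma}

\begin{proof}
Let $v=(i,j)$. For $a>b$, conjugation by any $\omega_k(z)$ multiplies $E_{ab}$ by $1$ or $z^{-1}$. So the lowering operators preserve $V[v,r]$. The submodule generated by $s$ is obtained from $s$ by applying lowering operators. Hence $\deg_vs$ is simply the least $r$ with $s\in V[v,r]$.

By (P1), this is the largest power of $z$ that occurs, for some $g,g'\in\UU$, in
\begin{equation}\label{eq:curve}
s\big(\omega_j(z)g,\ \omega_i(z)g'\big)=z^{\Lambda_j+M_i}\,p_s(g_z^{-1}g'_z).
\end{equation}
Here $g_z=\omega_j(z)\,g\,\omega_j(z)^{-1}$ and $g'_z=\omega_i(z)\,g'\,\omega_i(z)^{-1}$.

The entries of $g_z^{-1}$ and $g'_z$ are polynomials in $z^{-1}$. Let $a>j$ and $b\le i$, and consider
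\[
(g_z^{-1}g'_z)_{ab}=\sum_c(g_z^{-1})_{ac}\,(g'_z)_{cb}.
\]
If $c\le j$, the first factor is divisible by $z^{-1}$. If $c>j$, then $c>i$ and the second factor is. So the monomial $x^m$ contributes to \eqref{eq:curve} only powers of $z$ that are at most $\Lambda_j+M_i-d_m(v)=h_m(v)$. This proves one inequality.

For the other, write $x\in\UU$ in blocks $y_{kl}$ of sizes $i$, $j-i$, $n-j$, and choose
\[
g^{-1}=\begin{pmatrix}y_{11}&0&0\\y_{21}&1&0\\0&0&1\end{pmatrix},\qquad
g'=\begin{pmatrix}1&0&0\\0&y_{22}&0\\y_{31}&y_{32}&y_{33}\end{pmatrix}.
\]
Then $g_z=g$, and $g_z^{-1}g'_z$ is the matrix $x$ with its block $y_{31}$ divided by $z$. If $p_s=\sum c_mx^m$, then \eqref{eq:curve} becomes $\sum c_mz^{h_m(v)}x^m$. For generic $x$ its top coefficient is nonzero.
\end{proof}

The next lemma recovers the rhombus inequalities from (P2). Its proof uses the bracket rule for $\mathfrak{sl}_2$ crystals.

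\begin{lemma}\label{lem:brackets}
Let $p\ne0$ be a polynomial on $\UU$, and let $m$ be any $\preceq$-minimal element of $\supp p$. For $1\le k<n$,
\[
\varepsilon_k(m)\le\deg_t\,p(x\,u_k(t)),\qquad\varepsilon_k^*(m)\le\deg_t\,p(u_k(t)\,x),
\]
where $\deg_t$ denotes the degree in $t$ of a polynomial in $(x,t)$.
\end{lemma}

\begin{proof}
The substitution $x\mapsto x\,u_k(t)$ replaces $x_{ak}$ by $x_{ak}+t\,x_{a,k+1}$ for all $a>k$, where $x_{k+1,k+1}=1$. We construct a basis adapted to it.

To a nonnegative integer array $w$ attach a word of brackets. For $a=k+1,\dots,n$ in turn, write $w_{a,k+1}$ closing brackets and then $w_{ak}$ opening brackets. Each bracket stands for the corresponding factor of $x^w$. For $a=k+1$ we write infinitely many closing brackets, standing for factors $x_{k+1,k+1}=1$.

Match the brackets in the usual way. The unmatched closing brackets all precede the unmatched opening ones. The number of unmatched opening brackets is the largest excess of opening over closing brackets in a final segment of the word, and this equals $\varepsilon_k(w)$.

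A matched pair stands for a product $x_{ak}x_{a',k+1}$ with $k<a<a'$. Let $q_w$ be obtained from $x^w$ by replacing each such product with the minor
\[
x_{ak}\,x_{a',k+1}-x_{a'k}\,x_{a,k+1}.
\]
Passing from the first term of this minor to the second raises $d(k,j)$ by one for $a\le j<a'$. It changes no other value of $d$ on $\T_n$. Thus $q_w$ equals $x^w$ plus a combination of monomials $x^{w'}$ with $w'\succ w$ and $d_{w'}(i,i)=d_w(i,i)$ for all $i$. Only finitely many nonnegative integer arrays have given values $d(i,i)$. So the $q_w$ form a basis of the polynomials on $\UU$.

Write $p=\sum c_wq_w$. We claim that $c_m\ne0$. Since $m\in\supp p$, there is some $w\preceq m$ with $c_w\ne0$; choose a minimal one. The coefficient of $x^w$ in $p$ is then $c_w$. So $w\in\supp p$, and $w=m$ by the minimality of $m$.

The minors are unchanged by the substitution. Hence $q_w(x\,u_k(t))$ has degree $\varepsilon_k(w)$ in $t$. Its leading coefficient is obtained from $q_w$ by changing each unmatched factor $x_{ak}$ to $x_{a,k+1}$. Within a run of opening brackets, the unmatched ones come first. So reversing all unmatched opening brackets produces the word of another array $\tilde w$, with the same matched pairs. The leading coefficient is therefore $q_{\tilde w}$.

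Given $\tilde w$ and $r=\varepsilon_k(w)$, we recover $w$ by reversing the last $r$ unmatched closing brackets. The leading coefficients belonging to a fixed $r$ are thus distinct basis elements, and cannot cancel. We conclude that
\[
\deg_t\,p(x\,u_k(t))=\max\{\varepsilon_k(w):c_w\ne0\}\ge\varepsilon_k(m).
\]

For the second inequality, reflect matrices in the antidiagonal, $x_{ab}\mapsto x_{n+1-b,\,n+1-a}$. This reverses products and sends $u_k(t)$ to $u_{n-k}(t)$. On arrays it replaces $d(i,j)$ by $d(n-j,n-i)$, so it preserves $\preceq$. It also exchanges $\varepsilon_k^*$ with $\varepsilon_{n-k}$. The second inequality therefore follows from the first.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
Fix $\nu$. Let $S_\nu\subset V$ be the space of highest weight vectors of weight $\nu$. Let $\mathcal H_\nu$ be the set of integer hives with sides $\lambda,\mu$ and third side $\nu$, and write $m(h)$ for the array of $h\in\mathcal H_\nu$.

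For $0\ne s\in S_\nu$ we have
\[
p_s(x\,u_k(t))=s(1,x\,u_k(t)),\qquad p_s(u_k(t)\,x)=s(u_k(-t),x).
\]
By (P2), these have degrees in $t$ at most $\mu_k-\mu_{k+1}$ and $\lambda_k-\lambda_{k+1}$ respectively. Combining Lemma~\ref{lem:brackets}, Lemma~\ref{lem:coord} and \eqref{eq:weight}, we find that
\begin{equation}\label{eq:minimal}
\text{every minimal element of }\supp p_s\text{ is }m(h)\text{ for some }h\in\mathcal H_\nu.
\end{equation}

Consider the linear map $S_\nu\to\mathbb C^{\mathcal H_\nu}$ that records the coefficients in $p_s$ of the monomials $x^{m(h)}$. It is injective by \eqref{eq:minimal}. Both spaces have dimension $c_{\lambda\mu}^\nu$ by Theorem~\ref{thm:KT}, so it is bijective.

Let $s_h\in S_\nu$ be the vector whose coefficient is $1$ at $m(h)$ and $0$ at every other hive. By \eqref{eq:minimal}, the only minimal element of the finite set $\supp p_{s_h}$ is $m(h)$. So every $m$ in this set satisfies $m\succeq m(h)$, that is, $h_m\le h$.

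Now let $s=\sum c_hs_h\in S_\nu$ be nonzero. The set $\supp p_s$ contains $m(h)$ whenever $c_h\ne0$. Each of its elements $m$ satisfies $h_m\le h$ for some $h$ with $c_h\ne0$. Lemma~\ref{lem:degformula} therefore gives
\[
\deg_vs=\max\{h(v):c_h\ne0\}\qquad\text{for all }v\in\T_n.
\]
Consequently $V(f)\cap S_\nu$ is spanned by the $s_h$ with $h\in\mathcal H_\nu$ and $h\le f$.

Let $W_h\cong V_{\nu(h)}$ be the submodule generated by $s_h$. Since the $s_h$ form bases of the spaces $S_\nu$, we have $V=\bigoplus_hW_h$. The submodule $V(f)$ is generated by its highest weight vectors, so it equals $\bigoplus_{h\le f}W_h$.
\end{proof}

\section{Proofs involving Hermitian operators}\label{sec:op}

Let $(X_r)$ be a basis of the traceless Hermitian $n\times n$ matrices, orthonormal for $\tr XY$. The Casimir operator $\sum_rX_r^2$ acts on $V_\kappa$ by the scalar $C(\kappa)$ of the integer model. On the adjoint representation this scalar is $2n$. For $Y\in\End(V)$ define
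\[
\partial_rY=\ii\,[X_r^{(1)},Y],\qquad\LL=\sum_r\partial_r^2,\qquad P_t=e^{t\LL},\qquad\Gamma(Y)=\sum_r(\partial_rY)^2 .
\]

Each $\partial_r$ is a derivation that preserves Hermitian operators, and $\ntr(Z\,\partial_rY)=-\ntr(Y\,\partial_rZ)$. The operator $-\LL$ is the Casimir operator for the action of $\Un$ on $\End(V)$ by conjugation through the first factor. In particular, it commutes with every $\partial_r$. Each $e^{t\partial_r^2}$ is a Gaussian average of unitary conjugations. By the Lie product formula, $P_t$ therefore preserves positivity and fixes the identity.

\begin{lemma}[Spectral gap]\label{lem:gap}
Let $D$ be Hermitian, commute with the diagonal action, and satisfy $\ntr D=0$. Then $D$ lies in the sum of the eigenspaces of $-\LL$ with eigenvalue at least $2n$. In particular,
\[
\ntr D^2\le\frac1{2n}\ntr\Gamma(D),\qquad D=-\int_0^\infty\LL P_tD\,dt.
\]
\end{lemma}

\begin{proof}
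Scalar matrices act trivially by conjugation. So each $V_\kappa$ occurring in $\End(V)$ has $\sum_a\kappa_a=0$. If $\kappa\ne0$, then $\kappa_1\ge1$ and $\kappa_n\le-1$, and hence
\[
C(\kappa)\ge2+(n-1)(\kappa_1-\kappa_n)\ge2n.
\]
The component of $D$ with $\kappa=0$ is
\[
\int_{\Un}(u\otimes1)D(u\otimes1)^*\,du=\int_{\Un}(1\otimes u)^*D(1\otimes u)\,du,
\]
where the equality uses diagonal invariance. This operator commutes with both factors of $\Un\times\Un$. By Schur's lemma it is a scalar, and the scalar is $\ntr D=0$.
\end{proof}

\begin{lemma}[Curvature]\label{lem:curv}
If $D$ is Hermitian and $\Gamma(D)\le K$ for a scalar $K$, then $\Gamma(P_tD)\le e^{-nt}K$ for all $t\ge0$.
\end{lemma}

\begin{proof}
For $0\le s\le t$ put $Y=P_{t-s}D$ and $Z_{qr}=\partial_q\partial_rY$. The Leibniz rule and the relation $\LL\partial_r=\partial_r\LL$ give
\[
\frac d{ds}\,P_s\Gamma(P_{t-s}D)=2P_s\sum_{q,r}Z_{qr}^2 .
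\]
Write $\ii[X_q,X_r]=\sum_lf_{qrl}X_l$. The $f_{qrl}$ are real and totally antisymmetric. The value of the Casimir operator on the adjoint representation gives $\sum_{q,r}f_{qrl}f_{qrl'}=2n\,\delta_{ll'}$. Moreover, $Z_{qr}-Z_{rq}=\sum_lf_{qrl}\,\partial_lY$.

Hermitian operators satisfy $Z^2+Z'^2\ge\frac12(Z-Z')^2$. Therefore
\[
2\sum_{q,r}Z_{qr}^2\ge\frac12\sum_{q,r}(Z_{qr}-Z_{rq})^2=n\,\Gamma(Y).
\]
So $e^{-ns}P_s\Gamma(P_{t-s}D)$ is nondecreasing in $s$. Comparing $s=0$ with $s=t$ gives $\Gamma(P_tD)\le e^{-nt}P_t\Gamma(D)\le e^{-nt}K$.
\end{proof}

\begin{lemma}[Gradient of a band operator]\label{lem:grad}
If $D$ is a band operator, then
\[
\ntr\Gamma(D)\le\frac{C(\lambda)\,C(\mu)}{C(\lambda)+C(\mu)},\qquad\Gamma(D)\le C_*.
\]
\end{lemma}

\begin{proof}
Fix $\rho\in[0,1]$ and put
\[
Y_r=(1-\rho)X_r^{(1)}-\rho X_r^{(2)}=X_r^{(1)}-\rho\big(X_r^{(1)}+X_r^{(2)}\big).
\]
Since $D$ commutes with the diagonal action, we have $\partial_rD=\ii[Y_r,D]$ and $Y_r\EE_t(D)\subset\EE_{t+1}(D)$.

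Choose an orthonormal eigenbasis of $D$, with eigenvalues $t_\alpha$. In this basis $(Y_r)_{\alpha\beta}=0$ when $t_\alpha>t_\beta+1$. Because $Y_r$ is Hermitian, it follows that
\begin{equation}\label{eq:band}
(Y_r)_{\alpha\beta}=0\qquad\text{whenever }|t_\alpha-t_\beta|>1 .
\end{equation}
Hence $|(\partial_rD)_{\alpha\beta}|\le|(Y_r)_{\alpha\beta}|$, and so
\[
\ntr\Gamma(D)\le\sum_r\ntr Y_r^2=(1-\rho)^2C(\lambda)+\rho^2C(\mu).
\]
There is no cross term, since $X_r$ has trace zero in every representation. Minimizing over $\rho$ proves the first bound.

For the second bound, choose $\rho\in\{0,1\}$ so that $\sum_rY_r^2$ is the scalar $C_*$. Let $\psi$ be a unit vector and let $\sum_r\|\phi_r\|^2=1$. Define
\[
g(s)=\sum_r\big\langle\phi_r,\ e^{-\ii sD}Y_re^{\ii sD}\psi\big\rangle,\qquad s\in\R.
\]
By the Cauchy--Schwarz inequality, $|g|\le\sqrt{C_*}$. By \eqref{eq:band}, $g$ is a finite linear combination of functions $e^{\ii\xi s}$ with $|\xi|\le1$.

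Bernstein's inequality \cite[Chapter 11]{Boas} states that an entire function of exponential type at most $1$ satisfies $\sup_\R|g'|\le\sup_\R|g|$. Therefore
\[
\Big|\sum_r\langle\phi_r,(\partial_rD)\psi\rangle\Big|=|g'(0)|\le\sqrt{C_*}.
\]
Taking the supremum over $(\phi_r)$ gives $\langle\psi,\Gamma(D)\psi\rangle\le C_*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:band}]
The bound on $\ntr D^2$ follows from Lemmas~\ref{lem:gap} and~\ref{lem:grad}.

For the exponential moment, Lemma~\ref{lem:gap} and integration by parts give
\begin{equation}\label{eq:cov}
\ntr\big(De^{\theta D}\big)=\int_0^\infty\sum_r\ntr\big(\partial_r(P_tD)\,\partial_r(e^{\theta D})\big)\,dt.
\end{equation}
Work in an orthonormal eigenbasis of $D$, and put $w_{\alpha\beta}=\frac12(e^{\theta t_\alpha}+e^{\theta t_\beta})$. The elementary inequality $|e^x-e^y|\le\frac12|x-y|(e^x+e^y)$ shows that
\[
\big|(\partial_re^{\theta D})_{\alpha\beta}\big|\le|\theta|\,w_{\alpha\beta}\,\big|(\partial_rD)_{\alpha\beta}\big| .
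\]
For Hermitian $Z$ we have $\sum_{\alpha,\beta}w_{\alpha\beta}|Z_{\alpha\beta}|^2=\tr(e^{\theta D}Z^2)$. By the Cauchy--Schwarz inequality, the absolute value of the integrand in \eqref{eq:cov} is at most
\[
|\theta|\,\Big(\ntr\big(e^{\theta D}\Gamma(P_tD)\big)\Big)^{1/2}\Big(\ntr\big(e^{\theta D}\Gamma(D)\big)\Big)^{1/2}
\le|\theta|\,e^{-nt/2}\,C_*\,\ntr e^{\theta D}.
\]
The last step uses Lemmas~\ref{lem:curv} and~\ref{lem:grad}. Integrating in $t$ gives
\[
\Big|\frac d{d\theta}\log\ntr e^{\theta D}\Big|\le\frac{2C_*|\theta|}n .
\]
Integrating from $0$ to $\theta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
Put $S=D\otimes1+1\otimes D'$, and let $Q_t$ be the orthogonal projection onto
\[
\EE_t(S)=\sum_{r+r'\le t}\EE_r(D)\otimes\EE_{r'}(D').
\]
The operator $\Pi Q_t\Pi^*$ lies between $0$ and $1$, and by hypothesis its range is contained in $\EE_t(D'')$. Hence
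\[
\ntr(\Pi Q_t\Pi^*)\le\frac{\dim\EE_t(D'')}{\dim V''}\qquad\text{for all }t.
\]
Both sides are distribution functions of probability measures. Comparing their means gives $\ntr D''\le\ntr(\Pi S\Pi^*)$.

The linear functional $Y\mapsto\ntr(\Pi(Y\otimes1)\Pi^*)$ on $\End(V)$ is invariant under conjugation by $\Un\times\Un$, and it equals $1$ at the identity. This group acts irreducibly on $V$, so by Schur's lemma the functional is $\ntr$. The same argument applies to $V'$. Thus $\ntr(\Pi S\Pi^*)=\ntr D+\ntr D'$.
\end{proof}

\end{document}
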